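\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hel}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rd}{\partial}
\newcommand{\dn}{\partial_\nu}
\newcommand{\dt}{\partial_\tau}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Relaxation to the helical ground state]{A sharp energy threshold for relaxation to the helical ground state of the Landau--Lifshitz--Gilbert equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the planar Landau--Lifshitz--Gilbert equation with Dzyaloshinskii--Moriya interaction, for data of finite energy relative to the helical ground state. We prove that there is a number $\E_*\in(0,4\pi)$, independent of the damping, such that every solution with energy below $\E_*$ is global and converges uniformly to a phase-modulated helix with a fixed axis. No larger number has this property. The perturbation need not be localized or of small amplitude. Below $4\pi$, solutions split along sequences of times into finitely many stationary defects. We also construct an energy-minimizing edge dislocation. The main step is a Liouville theorem for stationary solutions, proved by duality with two drift-diffusion equations across the layers of the helix.
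\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main results}
We study the Landau--Lifshitz--Gilbert (LLG) equation
\begin{equation}\label{LLG}
\rd_t n=n\times G+\alpha\, n\times(n\times G),\qquad G=-\Delta n+2\nabla\times n+n,
\end{equation}
for $n\colon[0,\infty)\times\R^2\to\Sp^2$, with damping $\alpha>0$ and the convention $\rd_3=0$. It is generated by the energy density $\frac12|\nabla n|^2+n\cdot\nabla\times n$, whose second term is the Dzyaloshinskii--Moriya interaction (DMI). Up to scaling, this is the equation studied by Shimizu \cite{Sh}.

The helix ${}^t(0,\cos\kappa x_1,\sin\kappa x_1)$ is stationary for every $\kappa$, and has energy density $\frac12\kappa^2-\kappa$. The paper \cite{Sh} gives decay estimates for perturbations of the helix with $\kappa=2$ in our units. These perturbations are small in $L^1\cap H^s$, by an amount depending on $\alpha$. The ground state, however, is $\kappa=1$, denoted there by $\mathbf h^{1/2}$. Our aim is to determine the range of energies in which every solution returns to it.

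Set
\[
Ln=(\nabla\times n+n,\ \nabla\cdot n),\qquad \E[n]=\frac12\int_{\R^2}|Ln|^2dx .
\]
For $|n|=1$ we have
\begin{equation}\label{null}
|Ln|^2=|\nabla n|^2+2n\cdot\nabla\times n+1+2(\rd_1n_1\rd_2n_2-\rd_2n_1\rd_1n_2).
\end{equation}
The last term is a divergence, so $\E$ is the energy measured from the ground state. It vanishes exactly on the set $\Hel$ of helices
\[
h_{\nu,c}(x)=\cos(\nu\cdot x+c)\,e_3\times\nu+\sin(\nu\cdot x+c)\,e_3,\qquad \nu\in\Sp^1,\ c\in\R/2\pi\mathbb Z .
\]
Let $\X$ be the set of smooth maps $n\colon\R^2\to\Sp^2$ with all derivatives bounded and $\E[n]<\infty$. The following is proved in Appendix \ref{SA}.

\begin{prop}[Global well-posedness]\label{P1}
Let $n_0\in\X$ and $\E[n_0]<4\pi$. Then \eqref{LLG} has a unique solution with $n(0)=n_0$ all of whose derivatives are bounded on $[0,\infty)\times\R^2$. It satisfies
\begin{equation}\label{diss}
\E[n(t)]+\frac{\alpha}{1+\alpha^2}\int_0^t\|\rd_tn\|_{2}^2\,dt'\le\E[n_0],
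\end{equation}
and $\|\rd_tn(t)\|_{H^k}\to0$ as $t\to\infty$ for every $k$.
\end{prop}

A map is \emph{stationary} if $n\times G=0$. This does not involve $\alpha$. Define
\[
\E_*=\inf\{\E[w]\ :\ w\in\X\setminus\Hel\text{ is stationary}\}.
\]
Our two main results are the following.

\begin{thm}[Energy gap]\label{T1}
We have $0<\E_*<4\pi$.
\end{thm}

\begin{thm}[Threshold theorem]\label{T2}
Let $\alpha>0$, and let $n_0\in\X$ satisfy $\E[n_0]<\E_*$. Then the solution is global. There are a vector $\nu_\infty\in\Sp^1$ and, for large $t$, a phase $\phi(t,\cdot)\colon\R^2\to\R$ such that
\begin{equation}\label{conv}
\|n-\cos\phi\;e_3\times\nu_\infty-\sin\phi\;e_3\|_{W^{k,\infty}}+\|\nabla\phi-\nu_\infty\|_{W^{k,\infty}}+\|Ln\|_{W^{k,p}}\to0
\end{equation}
as $t\to\infty$, for all $k\ge0$ and $2<p\le\infty$. The axis $\pm\nu_\infty$ is determined by the data: $\rd_in_0\cdot\rd_jn_0\to\nu_{\infty,i}\nu_{\infty,j}$ as $|x|\to\infty$. The statement is false if $\E_*$ is replaced by any larger number.
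\end{thm}

\begin{remark}\label{R1}
The hypothesis allows large perturbations. Let $\phi=x_1+A\,u(Ax_1/Y^2,x_2/Y)$ with $u\in C_0^\infty$, $A\ge1$ and $Y\gg A^3$. Put $\nu=\nabla\phi/|\nabla\phi|$ and $n_0=\cos\phi\;e_3\times\nu+\sin\phi\;e_3$. Then $\E[n_0]\lesssim A^3/Y$, although the layers are displaced by a distance of order $A$. Superposing distant bumps with $A\to\infty$ gives data of arbitrarily small energy whose difference from any helix is neither small in $L^\infty$ nor in any $L^p$ with $p<\infty$.
\end{remark}

The next theorem describes what happens above the threshold.

\begin{thm}[Defects]\label{T3}
\textup{(i)} Let $n_0\in\X$, $\E[n_0]<4\pi$ and $t_k\to\infty$. Along a subsequence, there are stationary maps $w_1,\dots,w_m\in\X\setminus\Hel$, where $m\ge0$ and $\sum_j\E[w_j]\le\E[n_0]$, and points $z_k^j$ with $|z_k^i-z_k^j|\to\infty$ for $i\ne j$, such that $n(t_k,z^j_k+\cdot)\to w_j$ in $C^\infty_{\rm loc}$ and
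\begin{equation}\label{rest}
\lim_{R\to\infty}\limsup_{k\to\infty}\ \sup\{|Ln(t_k,x)|:|x-z_k^j|\ge R\text{ for all }j\}=0 .
\end{equation}

\textup{(ii)} There is $n_0\in\X$, equal to a helix outside a disc and with $\E[n_0]<4\pi$, such that $\inf_{t\ge0}\|Ln(t)\|_\infty>0$ for every $\alpha>0$.

\textup{(iii)} There is an edge dislocation $w\in\X$ which is stationary and minimizes $\E$ among its compactly supported perturbations. Precisely, outside a disc there are smooth maps $\nu$ into $\Sp^1$, of winding number zero, and $\phi$ into $\R/2\pi\mathbb Z$, of nonzero winding number, such that $\nabla\nu$, $\nabla\phi-\nu$ and $w-\cos\phi\;e_3\times\nu-\sin\phi\;e_3$ belong to $L^2$.
\end{thm}

\begin{remark}
We do not compute $\E_*$ or show that it is attained. We obtain no rate in \eqref{conv}, and we leave open the endpoint $p=2$. Three dimensions and the case $\alpha=0$ are not treated.
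\end{remark}

\subsection{Outline and the idea of the proof}
In Section \ref{S2} we show that a map with small $Ln$ is a modulated helix. Its layers $\{\phi=\text{const}\}$ have a normal $\nu$, a strain $S$ and a curvature $b$. For long waves, $\E$ is formally the smectic energy $\frac12\int(S^2+\lambda^2b^2)$ with $\lambda^2=\frac38$.

The difficulty is that small energy does not make this model perturbative. In Remark \ref{R1} with $A\gg1$, the nonlinear part of the strain is as large as its linear part and much larger than the curvature. We therefore never linearize around a fixed helix.

Section \ref{S3} contains the proof that $\E_*>0$. For a stationary map, the functions $f_\pm=S\pm\lambda b$ solve
\[
\lambda\Delta f_\pm\mp\nabla\cdot(f_\pm\nu)=\text{error}.
\]
We measure all errors by one quantity $D$, with $D^2\sim\int|Ln|^3$, and test against the solution of the adjoint equation with source $|f_\pm|f_\pm$. The drift $\nu$ crosses each layer only once. Hence a function of $\phi$ serves as a barrier, however far the layers are displaced. The outcome is $D^2\lesssim\E^{1/2}D^2$.

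Section \ref{S4} derives the dynamical statements. The bound $\E_*<4\pi$ comes from running the flow from a helix containing a small skyrmion. Section \ref{S5} constructs the dislocation.

\subsection{Related works}
The closest work is \cite{Sh}, which belongs to the Bloch-wave theory of diffusive stability; see also \cite{Ue} for rolls. A helical ground state has the degenerate spectrum of rolls at the zigzag boundary, whose stability under small perturbations is studied for the Swift--Hohenberg equation in \cite{ZZ}. Domain walls with DMI are treated in \cite{IMS}, and skyrmions on a constant background in \cite{Me,DM}. Without DMI, the role of the energy $4\pi$ goes back to \cite{St,GH}, and solutions below it converge to a constant \cite{LZ}; see also \cite{CH}. Theorem \ref{T1} shows that the threshold on the helical background is strictly lower. Defects of helimagnets are described physically in \cite{NP}, and dislocations in an anisotropic Swift--Hohenberg equation are constructed in \cite{HS}.

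Several ingredients are borrowed. The classification of zero-energy maps is known \cite{BCLP}; Lemma \ref{L1} is a quantitative version. The smectic elasticity of helices is derived formally in \cite{RL}. The combinations $f_\pm$ come from the Bogomol'nyi decomposition of the smectic energy \cite{BM,SK,NY}. Lemma \ref{L4} uses the entropies of Jin and Kohn \cite{JK} and a div-curl argument of the type in \cite{LP,GL}. The energy gain from a small skyrmion is Melcher's idea \cite{Me}.

\subsection{Notations}
We identify $\R^2$ with $\R^2\times\{0\}$, and write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and $B_R(z)$ for discs. We abbreviate $r=\nabla\times n+n$ and $\delta=\nabla\cdot n$. Then $G=\nabla\times r+r-\nabla\delta$, and every vector field $v$ satisfies
\begin{equation}\label{green}
Ln\cdot Lv=G\cdot v+\nabla\cdot(v\times r+\delta v).
\end{equation}
For a unit field $\nu=(\cos\theta,\sin\theta)$ we put $\tau=e_3\times\nu$, $\dn=\nu\cdot\nabla$, $\dt=\tau\cdot\nabla$, $a=\dn\theta$ and $b=\dt\theta$. Then
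\begin{equation}\label{geo}
\nabla\cdot\nu=b,\qquad\nabla\cdot\tau=-a,\qquad[\dn,\dt]=-a\dn-b\dt,\qquad\nabla\cdot(b\nu-a\tau)=0 .
\end{equation}
Let $\Lambda_k=\sum_{j\le k}|\nabla^jLn|$. We write $F=O_m$ if for each $j$ there are $k$ and $C$ with $|\nabla^jF|\le C\Lambda_k^m$ pointwise. This class is stable under differentiation and under multiplication by functions with bounded derivatives.

\section{Reduction via moving frame}\label{S2}
In this section $n$ is a smooth map into $\Sp^2$ with bounded derivatives. Constants may depend on finitely many of these bounds.

\subsection{Quantitative rigidity}
The first lemma is local.

\begin{lem}\label{L1}
There is $\eta>0$ such that, wherever $\Lambda_1<\eta$, the largest eigenvalue of $(\rd_in\cdot\rd_jn)_{i,j}$ is simple, and a local unit eigenvector $\nu_0$ satisfies
\begin{equation}\label{rig}
n\cdot\nu_0=O_1,\qquad\rd_jn=\nu_{0,j}\,\nu_0\times n+O_1,\qquad\nabla\nu_0=O_1 .
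\end{equation}
Moreover, for every disc $B=B_R(z)$,
\begin{equation}\label{rig2}
\inf_{h\in\Hel}\|n-h\|_{L^\infty(B)}\le C_R\sup_B\Lambda_2 .
\end{equation}
\end{lem}

\begin{proof}
Let $q=n\cdot(\rd_1n\times\rd_2n)$. Since $n\cdot G=|\nabla n|^2+2n\cdot\nabla\times n+1$, identity \eqref{null} reads $2qn_3=|Ln|^2-n\cdot G$. Thus $qn_3=O_1$. Next, $n_1\rd_1n+n_2\rd_2n=-n\times r=O_1$, which gives $qn_1,qn_2=O_1$. Hence $q=O_1$, and
\[
|\nabla n|^2=|r-n|^2+\delta^2-2qn_3=1+O_1 .
\]
The matrix therefore has trace $1+O_1$ and determinant $q^2$, so its top eigenvalue is simple and close to $1$. Write $\nu=\nu_0$ for the rest of this proof. Its derivatives are bounded.

The vectors $n,\dn n,\dt n$ are orthogonal, so $\dt n=q\,n\times\dn n/|\dn n|^2=O_1$. Consequently $\nu\times\dn n=-n+O_1$ and $\nu\cdot\dn n=O_1$. This gives the first two claims in \eqref{rig}. Applying the commutator in \eqref{geo} to $n$, we find $(a\nu-b\tau)\times n=O_1$. Applying $\dt$ to $n\cdot\nu=O_1$, we find $b\,n\cdot\tau=O_1$, and so $(a\nu-b\tau)\cdot n=O_1$. Thus $a,b=O_1$.

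The errors in \eqref{rig} involve at most two derivatives of $Ln$. Integrating \eqref{rig} along segments from $z$ gives \eqref{rig2} if $\sup_B\Lambda_2<\eta$. Otherwise \eqref{rig2} is trivial.
\end{proof}

Let $g=G-(G\cdot n)n$, and define $\rho,\rho_k\ge0$ by
\[
\rho^2=e^{-2|\cdot|}*|Ln|^2,\qquad\rho_k^2=e^{-2|\cdot|}*\sum_{j\le k+5}|\nabla^jg|^2 .
\]

\begin{lem}\label{L2}
For every $k$ we have $\Lambda_k\le C_k(\rho+\rho_k)$ on $\R^2$.
\end{lem}

\begin{proof}
The map $n$ solves $-\Delta n=P(n,\nabla n)+g$ with a polynomial $P$, and each $h\in\Hel$ solves the same system with $g=0$. Hence $n-h$ solves a linear elliptic system with source $g$, whose coefficients have bounded derivatives. Since $Ln=L(n-h)$, interior estimates and \eqref{rig2} give
\begin{equation}\label{ell}
\sup_{B_1(z)}\Lambda_k\le C_k\Big(\sup_{B_2(z)}\Lambda_2+\|g\|_{C^k(B_2(z))}\Big).
\end{equation}
For every $\gamma>0$, interpolation gives
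\[
\sup_{B_1(z)}\Lambda_2\le\gamma\sup_{B_1(z)}\Lambda_3+C_\gamma\|Ln\|_{L^2(B_1(z))}.
\]
Put $U(x)=\sup_ze^{-|x-z|}\sup_{B_1(z)}\Lambda_2<\infty$. The last two inequalities and the Sobolev embedding yield $U\le C\gamma U+C_\gamma(\rho+\rho_0)$. We fix $\gamma$ small and insert the resulting bound for $U$ into \eqref{ell}.
\end{proof}

\subsection{The frame adapted to the layers}

\begin{lem}\label{L3}
Suppose that $\|Ln\|_\infty$ is sufficiently small. Then there is a smooth function $\phi\colon\R^2\to\R$, with $\nabla\phi=e^\sigma\nu$ and $\nu=(\cos\theta,\sin\theta)$, such that $\sigma$, $\nabla\theta$ and $\psi:=n\cdot\nu$ are $O_1$, and
\begin{equation}\label{frame}
n=N+\psi\nu+O_2,\qquad N=\cos\phi\,\tau+\sin\phi\,e_3 .
\end{equation}
Moreover, $\dt\phi=0$, $a=\dt\sigma$ and $\rd_in\cdot\rd_jn=\nu_i\nu_j+O_1$.
\end{lem}

\begin{proof}
By interpolation, any fixed $\Lambda_k$ is uniformly small. As $\R^2$ is simply connected, $\nu_0$ can be chosen globally. With $\tau_0=e_3\times\nu_0$, we can also write $n\cdot\tau_0+in_3=(1-(n\cdot\nu_0)^2)^{1/2}e^{i\phi}$ globally. Then \eqref{rig} gives $\nabla\phi=\nu_0+O_1$. Hence $\sigma$, $\nu-\nu_0$, $\nabla\theta$ and $\psi$ are $O_1$. Since $\tau\cdot\tau_0=1+O_2$, we obtain $n\cdot\tau=\cos\phi+O_2$ and $n_3=\sin\phi+O_2$, which is \eqref{frame}. The identity $a=\dt\sigma$ says that $e^\sigma\nu$ is curl-free. The last claim follows from \eqref{rig}.
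\end{proof}

The choice $-\nu_0$ replaces $(\phi,\nu)$ by $(\pi-\phi,-\nu)$.

\subsection{The axis at infinity}
The bound $\nabla\nu\in L^2$ alone would allow $\nu$ to rotate slowly at infinity. The layer structure excludes this.

\begin{lem}\label{L4}
In the setting of Lemma \ref{L3}, assume $\|\sigma\|_{H^1}+\|\nabla\theta\|_2\le A$. Then there is $\nu_\infty\in\Sp^1$ such that, for all $z\in\R^2$ and $R>0$,
\[
|\nu(z)-\nu_\infty|\le CR\sup_{B_R(z)}|\nabla\theta|+CA^{1/2}R^{-1/4}.
\]
\end{lem}

\begin{proof}
Let $\beta_1=\cos2\theta$ and $\beta_2=\sin2\theta$. Choose periodic $\R^2$-valued functions $\Phi_j$ with $\Phi_j'(\theta)=\beta_j(\theta)(\cos\theta,\sin\theta)$. Then $\nabla\cdot\Phi_j(\theta)=\beta_ja=\beta_j\dt\sigma$. So the bounded fields $V_j=\Phi_j(\theta)-\beta_j\sigma\tau$ satisfy $\nabla V_j\in L^2$ and
\[
\|\nabla\cdot V_j\|_1=\|\sigma\nabla\cdot(\beta_j\tau)\|_1\lesssim A^2 .
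\]
Write $d_yV=V(\cdot+y)-V$, and let $\wedge$ be the planar determinant. We use the identity
\[
(y\cdot\nabla V)\wedge Z=(y\wedge Z)\,\nabla\cdot V-Z\cdot\nabla(y\wedge V)
\]
with $V=V_1(\cdot+sy)$ and $Z=d_yV_2\in L^2$. An $L^2$ field on $\R^2$ with integrable divergence has total divergence zero, so the last term may be integrated by parts. Integrating also over $s\in[0,1]$, we get $|\int d_yV_1\wedge d_yV_2|\lesssim A^2|y|$.

For $|y|\ge1$, replacing $V_j$ by $\Phi_j(\theta)$ in this integral costs at most $C\|\sigma\|_2(|y|\|\nabla\theta\|_2+\|\sigma\|_2)\lesssim A^2|y|$. With $t=d_y\theta$, we compute
\begin{align*}
d_y\Phi_1\wedge d_y\Phi_2&=\frac12\int_0^t\!\!\int_0^t\sin2(s-s')\sin(s-s')\,ds\,ds'\\
&=\sin^2\frac t2-\frac19\sin^2\frac{3t}2\ge\frac1{18}|d_y\nu|^4 .
\end{align*}
Hence $\|d_y\nu\|_4^4\lesssim A^2|y|$. For $|y|\le1$ this bound follows directly from $\nabla\nu\in L^2$.

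The mean oscillation of $\nu$ on any disc of radius $R$ is therefore $O(A^{1/2}R^{-1/4})$. Summing over dyadic radii, the mean over $B_R(z)$ lies within $CA^{1/2}R^{-1/4}$ of a limit $\nu_\infty$, which is a unit vector independent of $z$. The claim follows.
\end{proof}

\section{Energy gap for stationary solutions}\label{S3}
This section proves the following Liouville theorem.

\begin{prop}\label{P2}
There is $\eps_0>0$ such that every stationary $n\in\X$ with $\E[n]<\eps_0^2$ is a helix.
\end{prop}

Let $n$ be stationary with $\eps=\E[n]^{1/2}$ small. By Lemma \ref{LA2} in the appendix, its derivatives obey universal bounds. All constants in this section are therefore universal. Lemma \ref{L2} gives $\Lambda_k\lesssim\rho$, and clearly $\|\rho\|_2+\|\rho\|_\infty\lesssim\eps$. In particular, Lemma \ref{L3} applies. Set
\[
D=\Big(\int\rho^3\Big)^{1/2}<\infty .
\]
The Young and H\"older inequalities give
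\begin{equation}\label{Dbd}
D^2\lesssim\int|Ln|^3,\qquad\|\rho^2\|_2\lesssim D,\qquad\|\rho^2\|_{4/3}\le\|\rho\|_2^{1/2}D\lesssim D .
\end{equation}

\subsection{The equations in the frame}
We write $F\approx F'$ if $F-F'=O_2$. The following rules are used repeatedly. For $F=O_1$ and a periodic function $\gamma$,
\[
\dn\dt F\approx\dt\dn F,\qquad\Delta F\approx\dn^2F+\dt^2F,\qquad\dn(\gamma(\phi)F)\approx\gamma(\phi)\dn F+\gamma'(\phi)F .
\]
The operator $\dt$ commutes with functions of $\phi$, and $\dn b\approx\dt a$ by \eqref{geo}. In an integral of two $O_1$ factors, we may integrate by parts in $\dn$ or $\dt$ at the cost of $O(D^2)$.

Let $M=\nu\times N=-\sin\phi\,\tau+\cos\phi\,e_3$ and $\chi=\dt\psi-b\cos\phi$. Differentiating \eqref{frame} gives
\[
\dn n\approx(1+\sigma)M+(\dn\psi-a\cos\phi)\nu,\qquad\dt n\approx\chi\nu .
\]
Hence $(r\cdot\nu,\ r\cdot\tau,\ r\cdot e_3,\ \delta)\approx W$, where
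\begin{equation}\label{W}
W=(W_1,\dots,W_4)=(\psi,\ -\sigma\cos\phi,\ -\sigma\sin\phi-\chi,\ \dn\psi-a\cos\phi).
\end{equation}
Since $G=O_1$ is parallel to $n$, we have $G\cdot\nu\approx0$ and $G\cdot M\approx0$. On the other hand,
\begin{align*}
G\cdot\nu&\approx W_1+\dt W_3-\dn W_4,\\
G\cdot\tau&\approx W_2-\dn W_3-\dt W_4\approx\sin\phi\,(\dn\sigma+b),\\
G\cdot e_3&\approx W_3+\dn W_2-\dt W_1\approx\cos\phi\,(b-\dn\sigma)-2\dt\psi .
\end{align*}
This yields the two equations
\begin{gather}
(1-\Delta)\psi-2a\sin\phi+\cos\phi\,(\dn a+\dt b)\approx0,\label{E1}\\
\dn\sigma-b\cos2\phi+2\cos\phi\,\dt\psi\approx0.\label{E2}
\end{gather}
We remove the oscillating part of $\sigma$ by defining the strain $S=\sigma-\frac12b\sin2\phi$. Then
\begin{equation}\label{dS}
\dt S=a-\tfrac12\sin2\phi\,\dt b,\qquad\dn S\approx-\tfrac12\sin2\phi\,\dn b-2\cos\phi\,\dt\psi .
\end{equation}

\subsection{Estimates along the layers}

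\begin{lem}\label{L5}
We have $\|a\|_2+\|\psi\|_{H^1}+\|\nabla b\|_2+\|\nabla S\|_2\lesssim D$.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $v=\eta_1M+\eta_2\nu$ with $\eta=(\eta_1,\eta_2)=O_1$. Modulo $O_2$, the components of $Lv$, ordered as in \eqref{W}, are
\[
\mathcal L\eta=(\eta_2+\cos\phi\,\dt\eta_1,\ -\cos\phi\,\dn\eta_1,\ -\sin\phi\,\dn\eta_1-\dt\eta_2,\ \dn\eta_2-\sin\phi\,\dt\eta_1).
\]
Since $G\cdot v=O_3$, identity \eqref{green} gives $\int W\cdot\mathcal L\eta=O(D^2)$. Using $\dt\sigma=a$ and $\dt a\approx\dn b$, one checks componentwise that $\dt^2W\approx\mathcal L(b,\dt\chi)$. We take $\eta=\dt^{2j-2}(b,\dt\chi)$ and integrate by parts $j$ times. The result is
\begin{equation}\label{tW}
\|\dt^jW\|_2\lesssim_jD\qquad(j\ge1).
\end{equation}

\emph{Step 2.} Let $\D$ be the class of $F=O_1$ with $\|\dt^jF\|_2\lesssim_jD$ for all $j\ge0$. It contains $O_2$, and it is stable under $\dt$ and under multiplication by periodic functions of $\phi$. The first three components of \eqref{tW}, together with $\dt$ of \eqref{E2}, show that
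\begin{equation}\label{four}
\dt\psi,\quad a\cos\phi,\quad a\sin\phi-\cos\phi\,\dt b,\quad\dn a-\cos2\phi\,\dt b\quad\in\D .
\end{equation}
Eliminating $\dt b$, we see that $A=\dt^ja$ satisfies
\[
\|\cos\phi\,\dn A-\cos2\phi\sin\phi\,A\|_2\lesssim_jD .
\]
Multiply by $A\sin\phi$ and integrate by parts to get
\[
\int-\cos2\phi\,\big(\tfrac12+\sin^2\phi\big)A^2\lesssim_jD\|A\|_2+D^2 .
\]
The weight is at least $\frac32-4\cos^2\phi$, and $\|A\cos\phi\|_2\lesssim_jD$. Hence $a\in\D$.

\emph{Step 3.} Put $B=\dt b$. Now $B\cos\phi\in\D$ by \eqref{four}, and $\dn B\approx\dt^2a\in\D$. Writing $1=2\cos^2\phi-\cos2\phi$, we find
\[
\|B\|_2^2=2\|B\cos\phi\|_2^2+\int\sin2\phi\,B\,\dn B+O(D^2).
\]
Thus $\|\dt b\|_2\lesssim D$. Then $\|\dn a\|_2\lesssim D$ by \eqref{four}, and $\|\dn b\|_2\lesssim D$ because $\dn b\approx\dt a$. Finally, \eqref{E1} gives $\|\psi\|_{H^2}\lesssim D$, and \eqref{dS} gives the bound for $\nabla S$.
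\end{proof}

\subsection{Two drift-diffusion equations}
For $\zeta\in H^2(\R^2)$ set
\[
[\zeta]=\|\zeta\|_\infty+\|\dn\zeta\|_2+\|\nabla^2\zeta\|_2 .
\]
The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\|\nabla\zeta\|_4^2\lesssim\|\zeta\|_\infty\|\nabla^2\zeta\|_2\le[\zeta]^2 .
\end{equation}

\begin{lem}\label{L6}
Let $\lambda=\sqrt{3/8}$ and $f_\pm=S\pm\lambda b$. For all $\zeta\in H^2(\R^2)$,
\[
\Big|\int f_\pm\,(\lambda\Delta\zeta\pm\dn\zeta)\Big|\lesssim D\,[\zeta].
\]
\end{lem}

\begin{proof}
\emph{Step 1: a conservation law.} Apply \eqref{green} to $v=\dn n$. We have $G\cdot v=0$ exactly. The commutator of $L$ and $\dn$, applied to $n$, consists of products of $\nabla\theta$ and $\dt n$, so $Lv\approx\dn(Ln)$. With $J=v\times r+\delta v$, we obtain
\[
\nabla\cdot J=\tfrac12\dn|Ln|^2+O_3=\nabla\cdot\big(\tfrac12|Ln|^2\nu\big)+O_3 .
\]
By \eqref{Dbd} and \eqref{GN}, this implies $\int J\cdot\nabla\zeta=O(D[\zeta])$. Since $J\approx M\times r+\delta M$, formula \eqref{W} gives
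\[
J\cdot\nu\approx S+\sin\phi\,\dt\psi,\qquad J\cdot\tau\approx\psi\cos\phi-\sin\phi\,\dn\psi+\tfrac12a\sin2\phi .
\]
By Lemma \ref{L5}, $\int(J\cdot\nu-S)\dn\zeta=O(D[\zeta])$.

\emph{Step 2: averaging.} Write $F\equiv F'$ if $\int(F-F')\dt\zeta=O(D[\zeta])$ for all $\zeta$. Then $O_2\equiv0$ by \eqref{Dbd} and \eqref{GN}. Integration by parts shows that
\[
\dn F\equiv\dt F\equiv0\qquad\text{whenever }F=O_1\text{ and }\|F\|_2\lesssim D .
\]
For $F\in\{S,b\}$ and periodic $\gamma$, Lemma \ref{L5} therefore gives
\[
\gamma'(\phi)\dt F\approx\dn(\gamma(\phi)\dt F)-\dt(\gamma(\phi)\dn F)\equiv0 .
\]
So a periodic coefficient of $\dt S$ or $\dt b$ may be replaced by its mean. By \eqref{dS},
\[
a\equiv\dt S,\qquad\tfrac12a\sin2\phi\equiv\tfrac18\dt b .
\]
Next, $-\cos\phi\,\dn^2\psi\equiv-\sin\phi\,\dn\psi\equiv\psi\cos\phi$. Multiplying \eqref{E1} by $\cos\phi$, we get
\[
2\psi\cos\phi\equiv\cos\phi\,(1-\Delta)\psi\approx-\dn(a\cos^2\phi)-\cos^2\phi\,\dt b\equiv-\tfrac12\dt b .
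\]
Consequently $J\cdot\tau\equiv2\psi\cos\phi+\frac18\dt b\equiv-\lambda^2\dt b$.

\emph{Step 3.} For $F\in\{S,b\}$, Lemma \ref{L5} gives $\int\dt F\,\dt\zeta=-\int F\Delta\zeta+O(D[\zeta])$. Also, $\int b\,\dn\zeta=\int a\,\dt\zeta$ by \eqref{geo}. Steps 1 and 2 now yield
\[
\int(S\,\dn\zeta+\lambda^2b\,\Delta\zeta)=O(D[\zeta]),\qquad\int(b\,\dn\zeta+S\,\Delta\zeta)=O(D[\zeta]).
\]
Add $\pm$ the first relation to $\lambda$ times the second.
\end{proof}

\subsection{The adjoint problem}

\begin{lem}\label{L7}
Let $f\in C^1\cap H^1(\R^2)$ tend to zero at infinity, and let $F\in C^1_0(\R^2)$ satisfy $|F|\le f^2$. For each $\mu>0$ and each sign, the equation
\begin{equation}\label{adj}
-\lambda\Delta\zeta\mp\dn\zeta+\mu\zeta=F
\end{equation}
has a solution $\zeta\in H^2$ such that, uniformly in $\mu$,
\[
[\zeta]+\mu\|\zeta\|_2\lesssim\|f\|_2\|\nabla f\|_2 .
\]
\end{lem}

\begin{proof}
We treat the drift $+\dn$; for the other sign replace $\phi$ by $-\phi$. A multiple of $e^{-\gamma\sqrt{1+|x|^2}}$ is a supersolution if $\gamma>0$ is small in terms of $\mu$. Solving on large discs, we obtain a $C^2$ solution which decays exponentially together with its first and second derivatives.

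Let $m(s)=\max_{\{\phi=s\}}|F|$, with $m(s)=0$ if the level set is empty. As $\phi$ has no critical points, $m$ is continuous, and no level set has a compact component. Integrating along a level curve from infinity gives $m(s)\le2\int_{\{\phi=s\}}|f||\nabla f|$. By the coarea formula,
\[
\int_\R m\,ds\lesssim\|f\|_2\|\nabla f\|_2 .
\]
Define $\Psi$ by $\Psi(-\infty)=0$ and $\Psi'(s)=\frac2\lambda\int_s^\infty e^{(s-s')/(2\lambda)}m(s')\,ds'$. Then
\[
\Psi'\ge0,\qquad-\lambda\Psi''+\tfrac12\Psi'=2m,\qquad0\le\Psi\le4\int_\R m .
\]
Since $\sigma$ and $\Delta\phi$ are $O(\eps)$, we have
\[
(-\lambda\Delta+\dn+\mu)\Psi(\phi)\ge-\lambda e^{2\sigma}\Psi''+(e^\sigma-\lambda\Delta\phi)\Psi'\ge2e^{2\sigma}m(\phi)\ge|F| .
\]
The maximum principle yields $\|\zeta\|_\infty\le4\int m\lesssim\|f\|_2\|\nabla f\|_2$.

Next, multiply \eqref{adj} by $-\Delta\zeta$. Integration by parts and \eqref{GN} give
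\[
\Big|\int\dn\zeta\,\Delta\zeta\Big|\lesssim\int|\nabla\theta||\nabla\zeta|^2\lesssim\|\nabla\theta\|_2\|\zeta\|_\infty\|\nabla^2\zeta\|_2 .
\]
Hence $\|\nabla^2\zeta\|_2\lesssim\|F\|_2+\|\zeta\|_\infty$, where $\|F\|_2\le\|f\|_4^2\lesssim\|f\|_2\|\nabla f\|_2$. Finally,
\[
\|\dn\zeta\|_2^2+\mu^2\|\zeta\|_2^2=\|F+\lambda\Delta\zeta\|_2^2+\mu\int b\,\zeta^2 .
\]
The last term is at most $\|b\|_2\|\zeta\|_\infty\cdot\mu\|\zeta\|_2$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $f=f_\pm$, so that $|f|\lesssim\rho$ and $\|f\|_2\|\nabla f\|_2\lesssim\eps D$. Take $F=\omega|f|f$ with a smooth cutoff $0\le\omega\le1$, and let $\zeta_\mu$ be given by Lemma \ref{L7}. Lemma \ref{L6} implies
\[
\int\omega|f|^3=\int fF\le C\eps D^2+\int f\,\mu\zeta_\mu .
\]
As $\mu\to0$, the functions $\mu\zeta_\mu$ are bounded in $L^2$ and tend to zero uniformly. So the last integral tends to zero. Letting $\omega\uparrow1$, we obtain
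\[
\int(|S|^3+|b|^3)\lesssim\eps D^2 .
\]
By \eqref{W}, $|Ln|\lesssim|S|+|b|+Z$ with $Z=|a|+|\psi|+|\nabla\psi|+\rho^2$. Lemma \ref{L5} gives $\int Z^3\le\|Z\|_\infty\|Z\|_2^2\lesssim\eps D^2$. Together with \eqref{Dbd}, this yields $D^2\le C\eps D^2$. If $\eps$ is small, then $D=0$. Thus $Ln=0$, and $n\in\Hel$ by \eqref{rig2}.
\end{proof}

\section{Long-time behavior}\label{S4}
Let $n$ be a solution as in Proposition \ref{P1}. We record two consequences of that proposition. First, $g=-(\alpha\rd_tn+n\times\rd_tn)/(1+\alpha^2)$, so
\begin{equation}\label{g0}
\|g(t)\|_{H^k}\to0\qquad\text{as }t\to\infty .
\end{equation}
Second, $t\mapsto n(t)-n_0$ is continuous into $L^2$ by \eqref{diss}. Since all derivatives are bounded, interpolation gives, for every $j$,
\begin{equation}\label{inf}
\nabla^j(n(t)-n_0)\to0\qquad\text{as }|x|\to\infty,\text{ locally uniformly in }t .
\end{equation}

\subsection{Resolution into defects}

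\begin{proof}[Proof of Theorem \ref{T3} \textup{(i)}]
Suppose that $m\ge0$ profiles have been found and that \eqref{rest} fails. Along a subsequence, there are points $z_k^{m+1}$, diverging from all the earlier $z_k^j$, with $|Ln(t_k,z_k^{m+1})|\ge c>0$. A further subsequence of $n(t_k,z_k^{m+1}+\cdot)$ converges in $C^\infty_{\rm loc}$ to a map $w_{m+1}$. This map is stationary by \eqref{g0}, and it is not a helix. Passing to the limit on large disjoint discs gives $\sum_{j\le m+1}\E[w_j]\le\E[n_0]$. Each term is at least $\eps_0^2$ by Proposition \ref{P2}, so the process stops.
\end{proof}

\subsection{A perturbation which does not relax}

\begin{proof}[Proof of Theorem \ref{T3} \textup{(ii)} and Theorem \ref{T1}]
\emph{Step 1: the data.} Let $Q$ be the rotation about $e_1$ by the angle $x_1$, so that $h=Qe_3=h_{e_1,\pi/2}$. Let $\omega$ be a cutoff equal to $1$ on $B_1$ and supported in $B_2$. For small $\ell>0$, set $n_0=Qu$ with
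\[
u=\frac{(-2\ell\omega x_2,\ 2\ell\omega x_1,\ |x|^2-\ell^2\omega^2)}{|x|^2+\ell^2\omega^2}.
\]
The map $u$ equals $e_3$ outside $B_2$ and has degree $\pm1$. The divergence in \eqref{null} integrates to zero, and $n\cdot\nabla\times n=-\sum_j(e_j\times n)\cdot\rd_jn$. Hence
\[
\E[n_0]=\int\frac12|\nabla u|^2+\frac12u_1^2-(Q^{-1}e_2)\cdot(u\times\rd_2u).
\]
The first two terms contribute $4\pi+O(\ell^2|\log\ell|)$. In the third, $u\times\rd_2u$ may be replaced by $(u-e_3)\times\rd_2u$, because $Q$ is independent of $x_2$. We have $|Q^{-1}e_2-e_2|\le|x|$ and $|\nabla^j(u-e_3)|\lesssim\ell(\ell+|x|)^{-1-j}$ for $j=0,1$. So, up to $O(\ell^2)$, this term contributes
\[
2\int u_1\rd_2u_3=-16\ell^3\int\frac{x_2^2\,dx}{(|x|^2+\ell^2)^3}+O(\ell^2)=-4\pi\ell+O(\ell^2).
\]
Thus $\E[n_0]<4\pi$ for small $\ell$.

\emph{Step 2: the obstruction.} By \eqref{inf}, the maps $Q^{-1}n(t)$ tend to $e_3$ at infinity and have degree $\pm1$ for all $t$. Suppose that at some time $\|Ln(t)\|_\infty$ is so small that Lemma \ref{L3} applies with $|n-N|<1$. By \eqref{inf}, $n(t)-h$ tends to zero at infinity with all derivatives. The exterior of a disc is connected. We can therefore choose the sign of $\nu$ and the lifts $\theta,\phi$ so that $\theta$ and $\tilde\phi=\phi-x_1-\frac\pi2$ tend to zero at infinity.

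The normalized linear interpolation deforms $n(t)$ into $N$. Replacing $(\theta,\tilde\phi)$ by $(s\theta,s\tilde\phi)$, $0\le s\le1$, deforms $N$ into $h$. Both homotopies are uniformly asymptotic to $h$ at infinity. Hence $Q^{-1}n(t)$ has degree zero, a contradiction. The smallness required here is independent of $t$, so (ii) follows.

For this solution, part (i) must hold with $m\ge1$. Hence $\E_*\le\E[n_0]<4\pi$. Proposition \ref{P2} gives $\E_*\ge\eps_0^2$, which completes the proof of Theorem \ref{T1}.
\end{proof}

\subsection{Relaxation below the threshold}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $\E[n_0]<\E_*<4\pi$, Proposition \ref{P1} applies. In Theorem \ref{T3} (i) we have $m=0$ for every sequence of times. Therefore $\|Ln(t)\|_\infty\to0$, and by interpolation $\|\Lambda_k(t)\|_\infty\to0$ for each $k$. Lemma \ref{L2}, \eqref{diss} and \eqref{g0} show that $\|\Lambda_k(t)\|_2$ is bounded for large $t$. Hence $\|Ln(t)\|_{W^{k,p}}\to0$ for $p>2$.

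For large $t$, Lemmas \ref{L3} and \ref{L4} apply with $A$ independent of $t$. They provide a phase $\phi(t)$ and a vector $\nu_\infty(t)$. Since $\Lambda_k(t,x)\to0$ as $|x|\to\infty$, they also show that $\rd_in(t)\cdot\rd_jn(t)\to\nu_{\infty,i}(t)\nu_{\infty,j}(t)$ at spatial infinity. By \eqref{inf}, this limit is the same for $n_0$. After choosing the sign of $\nu(t)$, the vector $\nu_\infty(t)=\nu_\infty$ is thus independent of $t$.

Optimizing $R$ in Lemma \ref{L4} gives
\[
\|\nu(t)-\nu_\infty\|_\infty\lesssim\|\nabla\theta(t)\|_\infty^{1/5}\to0 .
\]
As $\sigma$, $\nabla\theta$ and $n-N$ are $O_1$, we obtain \eqref{conv}.

Finally, for each $E>\E_*$ there is a stationary $w\in\X\setminus\Hel$ with $\E[w]<E$. It satisfies $Lw\ne0$, so \eqref{conv} fails for it.
\end{proof}

\section{Existence of a dislocation}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3} \textup{(iii)}]
\emph{Step 1: topology at infinity.} By restriction to $B_1$, the set $\Hel$ is a compact surface in $L^2(B_1)$. It is doubly covered by the torus of parameters, since $h_{-\nu,\pi-c}=h_{\nu,c}$. Fix a closed tubular neighborhood $\mathcal U$ of $\Hel$ with a Lipschitz projection $\Pi\colon\mathcal U\to\Hel$.

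There is $\eps_1>0$ such that, for $n\in H^1_{\rm loc}(\R^2;\Sp^2)$,
\begin{equation}\label{good}
\int_{B_2(z)}|Ln|^2<\eps_1\quad\Longrightarrow\quad n(z+\cdot)\in\mathcal U .
\end{equation}
Indeed, by \eqref{cacc} below, a sequence of counterexamples is bounded in $H^1(B_{3/2})$. A weak limit satisfies $Ln=0$, hence $\Delta n+n=0$. It is therefore smooth, and it is a helix on $B_1$ by \eqref{rig2}, which is a contradiction.

Call $z$ \emph{good} if the hypothesis in \eqref{good} holds, and put $P_n(z)=\Pi(n(z+\cdot))$ wherever this is defined. The map $P_n$ is continuous. If $\E[n]<\infty$, all distant points are good. Let $\mathcal A$ be the class of finite-energy maps $n\in H^1_{\rm loc}(\R^2;\Sp^2)$ for which $P_n$ is not contractible on large circles.

\emph{Step 2: $\mathcal A$ is nonempty.} Let $\gamma$ be smooth, with $\gamma=0$ on $(-\infty,-1]$ and $\gamma=1$ on $[1,\infty)$. For large $|x|$ set
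\[
\phi=x_1+\pi\operatorname{sgn}(x_1)\,\gamma\big(x_2/\sqrt{|x_1|}\big).
\]
This is smooth modulo $2\pi$ and has winding number one. Put $\nu=\nabla\phi/|\nabla\phi|$ and $n=\cos\phi\,\tau+\sin\phi\,e_3$, and extend $n$ smoothly to $\R^2$, using that $\Sp^2$ is simply connected. For large $|x|$,
\[
|Ln|\lesssim\big||\nabla\phi|-1\big|+|\nabla^2\phi|\lesssim|x_1|^{-1}\mathbf 1_{\{x_2^2\le|x_1|\}},
\]
so $\E[n]<\infty$. Also $P_n(z)$ is close to $h_{e_1,\phi(z)}$. This loop lifts to a non-contractible loop in the torus, so $n\in\mathcal A$.

\emph{Step 3: minimization.} Let $n_k$ be a minimizing sequence for $\E$ in $\mathcal A$. The points which are not good for $n_k$ are covered by a bounded number of discs of radius $4$. After passing to a subsequence and grouping these discs, they lie in $\bigcup_{j\le m}B_R(z_k^j)$, where $m,R$ are fixed and $|z^i_k-z^j_k|\to\infty$ for $i\neq j$.

If $P_{n_k}$ were contractible on each $\rd B_R(z_k^j)$, it would extend from the complement of these discs to $\R^2$. This contradicts $n_k\in\mathcal A$. After a translation, we may thus assume that $P_{n_k}$ is not contractible on $\rd B_R(0)$, and that each $z$ with $|z|\ge R$ is good for large $k$.

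By \eqref{cacc}, a subsequence converges to a map $w$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Then $P_w$ is defined on $\{|z|\ge R\}$, and $P_{n_k}\to P_w$ uniformly on $\rd B_R(0)$. By lower semicontinuity, $w$ belongs to $\mathcal A$ and is a minimizer.

\emph{Step 4: regularity and structure.} The class $\mathcal A$ is stable under compactly supported changes. Hence $w$ is a weak solution of $-\Delta w=\Omega\cdot\nabla w+f$. Here $\Omega^{ij}=w_i\nabla w_j-w_j\nabla w_i\in L^2_{\rm loc}$ is antisymmetric, and $f=2(w\cdot\nabla\times w)w-2\nabla\times w\in L^2_{\rm loc}$. By \cite[Theorem 1.1]{ST}, $H^1$ solutions of such planar systems lie in $W^{2,p}_{\rm loc}$ for all $p<2$. Bootstrapping shows that $w$ is smooth, and Lemma \ref{LA2} on distant discs gives $w\in\X$.

By Lemma \ref{L2}, $\Lambda_k\lesssim\rho$, and $\rho\in L^2$ tends to zero at infinity. Outside a disc, Lemma \ref{L1} therefore defines a line field $\pm\nu_0$ with $\nabla\nu_0\in L^2$. A nonzero winding would force $\int_{|x|=s}|\nabla\nu_0|^2\gtrsim1/s$ for all large $s$. So $\nu_0$ is single-valued and has winding number zero.

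Define $\phi$ modulo $2\pi$ as in the proof of Lemma \ref{L3}. Then $\nabla\phi-\nu_0$ and $w-\cos\phi\,\tau_0-\sin\phi\,e_3$ are $O_1$, hence in $L^2$. For large $|z|$, $P_w(z)$ is close to $h_{\nu_0(z),\phi(z)}$. Since $w\in\mathcal A$, the winding number of $\phi$ is not zero.
\end{proof}

\appendix
\section{Global well-posedness}\label{SA}

\subsection{Absence of bubbling}
For $v\in H^1_{\rm loc}(\R^2;\Sp^2)$ we have
\[
|\nabla v|^2=|\nabla\times v|^2+|\nabla\cdot v|^2-2\rd_1(v_1\rd_2v_2)+2\rd_2(v_1\rd_1v_2).
\]
Hence every cutoff $\omega\ge0$ satisfies
\begin{equation}\label{cacc}
\int\omega^2|\nabla v|^2\le\int\omega^2\big(|\nabla\times v|^2+|\nabla\cdot v|^2\big)+4\int\omega|\nabla\omega||\nabla v| .
\end{equation}

\begin{lem}\label{LA1}
A smooth nonconstant harmonic map $v\colon\R^2\to\Sp^2$ satisfies $\frac12\int(|\nabla\times v|^2+|\nabla\cdot v|^2)\ge4\pi$.
\end{lem}

\begin{proof}
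Assume that the integral is finite. Using \eqref{cacc} with $\omega(x/R)$, we first get $\nabla v\in L^2$. The last term in \eqref{cacc} then vanishes as $R\to\infty$. It remains to recall that a nonconstant harmonic map $\R^2\to\Sp^2$ with finite Dirichlet energy extends to the sphere \cite{SU} and has $\frac12\int|\nabla v|^2=4\pi|\deg v|\ge4\pi$ \cite{EW}.
\end{proof}

\begin{lem}\label{LA2}
If $n$ is smooth and stationary in $B_2$ and $\frac12\int_{B_2}|Ln|^2\le1$, then $\|n\|_{C^k(B_1)}\le C_k$ for all $k$.
\end{lem}

\begin{proof}
By elliptic regularity, it suffices to bound $(\frac32-|x|)|\nabla n(x)|$ on $B_{3/2}$. Suppose that the maxima diverge along a sequence of solutions, and rescale by $|\nabla n|$ at the maximum points. The rescaled maps have gradient at most $2$ on discs exhausting $\R^2$, and their lower-order terms tend to zero. A subsequence converges to a nonconstant harmonic map which violates Lemma \ref{LA1}.
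\end{proof}

\subsection{Proof of Proposition \ref{P1}}
We write \eqref{LLG} as
\[
\rd_tn=(\alpha-n\times)(\Delta n-2\nabla\times n)+\alpha\big(|\nabla n|^2+2n\cdot\nabla\times n\big)n .
\]
This system is uniformly strongly parabolic, because $n\times$ is skew-symmetric. The Schauder and $L^p$ theory for linear parabolic systems \cite[Chapter VII]{LSU} gives, by the usual iteration, a unique maximal solution on $[0,T_{\max})$. Its derivatives are bounded on compact time intervals. The function $|n|^2-1$ solves a linear homogeneous parabolic equation, so it vanishes.

A bound for $\nabla n$ controls all higher derivatives, uniformly in time. Indeed, $\rd_tn$ is then the divergence of a bounded field plus a bounded term. So $n$ is H\"older continuous in space-time, and the interior $L^p$ and Schauder estimates apply.

By \eqref{green}, the density $e=\frac12|Ln|^2$ satisfies
\[
\rd_te+\frac{\alpha}{1+\alpha^2}|\rd_tn|^2=\nabla\cdot(\rd_tn\times r+\delta\,\rd_tn).
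\]
Multiply by $e^{-\gamma\sqrt{1+|x|^2}}$ and integrate. After applying the Young and Gronwall inequalities, we let $\gamma\to0$ and obtain \eqref{diss} on $[0,T_{\max})$.

Suppose that $\nabla n$ is unbounded on $[0,T_{\max})\times\R^2$. Choose $t_k\to T_{\max}$ and $z_k$ such that
\[
M_k=|\nabla n(t_k,z_k)|\ge\tfrac12\sup_{[0,t_k]\times\R^2}|\nabla n|\to\infty .
\]
A subsequence of the maps $n(t_k+t/M_k^2,\,z_k+x/M_k)$ converges locally smoothly on $(-1,0]\times\R^2$. The integral $\iint|\rd_tn|^2$ is scale invariant and finite, so the limit is independent of $t$. It is therefore a nonconstant harmonic map, and Lemma \ref{LA1} contradicts $\E[n_0]<4\pi$. Hence $T_{\max}=\infty$ and all derivatives are bounded.

Finally, $\rd_tn$ solves a linear parabolic system whose coefficients have bounded derivatives. Summing interior estimates over unit cylinders, we get
\[
\|\rd_tn(t)\|_{H^k}\le C_k\|\rd_tn\|_{L^2((t-1,t)\times\R^2)}\qquad(t\ge1).
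\]
The right-hand side tends to zero by \eqref{diss}. \qed

\end{document}
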